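# Generic 3-manifolds have cut number at most one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sikora proved that a closed 3-manifold with a generic cup product form has cut number at most 2. We prove the optimal bound 1, for a notion of genericity that applies inside every cohomology ring. There is an open dense set of pairs of projective laminations such that killing any pair of curves in this set destroys all non-abelian free quotients of the surface group. Consequently, regluing any Heegaard splitting of genus at least 2 by a random element of any infinite normal subgroup of the mapping class group gives cut number at most 1, with exponentially small failure probability. The same bound holds for regular covers of degree up to $2^{g-4}$, where $g$ is the genus. We also obtain homology handlebodies of every genus with cut number 1, answering two questions of Harvey and Tweedy.

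## 1. Introduction

Manifolds are compact, connected and oriented. The *corank* $c(G)$ of a finitely generated group $G$ is the largest rank of a free quotient of $G$. The *cut number* of a 3-manifold $M$ is $c(M)=c(\pi_1M)$. It equals the largest number of disjoint two-sided surfaces whose union does not separate $M$. If $b_1(M)>0$, then $c(M)\ge1$.

### Previous results

* Sikora [Si] proved that $c(M)\le2$ when the cup product form of a closed manifold $M$ lies in a certain open dense subset of $(\bigwedge^3\mathbb Q^n)^*$, where $n=b_1(M)$. His upper bound is the nullity of the form. This is at least 2 for every form when $n\geq2$ is even, so his method cannot give the bound 1 in general.
* Harvey [Ha] constructed closed hyperbolic manifolds with $c=1$ and any positive $b_1$. Leininger and Reid [LR] constructed surface bundles with $(b_1,c)=(5,1)$, and with $b_1=7$ and $c\le2$.
* Baik et al. [B+, Theorem 2] proved that, for a random Torelli regluing of $\#^g(S^1\times S^2)$ with $g\ge3$, abelian covers of bounded degree have $b_1=g$. Applied to double covers, this implies $c=1$ in that model.
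* Harvey and Tweedy [HT] constructed homology handlebodies of genus $n$ with $c=\lceil n/2\rceil$, and suggested that this might be optimal. They asked whether every homology handlebody of genus $n\ge3$ has $c\ge2$, and whether $c\ge\lceil n/2\rceil$ always holds.

The obstructions in [Si], [Ha], [B+] and [HT] depend only on the metabelian quotient of the fundamental group. Ours does not.

### New results

Let $\Sigma$ be a closed surface of genus $g\ge2$. Write $\pi=\pi_1\Sigma$, $\mathrm{Mod}$ for its mapping class group, and $\mathcal{PML}$ for its sphere of projective measured laminations. A *curve* is an isotopy class of essential simple closed curves. Curves form a dense subset of $\mathcal{PML}$. Put
$$D=\max(1,2^{g-4}).$$

**Theorem A.** *There is an open, dense, $\mathrm{Mod}$-invariant set $\Omega\subset\mathcal{PML}\times\mathcal{PML}$ of full Lebesgue measure such that every pair of curves $(a,b)\in\Omega$ has the following properties.*

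1. *The group $\pi/\langle\!\langle a,b\rangle\!\rangle$ has corank at most 1.*
2. *For every handlebody $H$ with $\partial H=\Sigma$, every normal subgroup of index at most $D$ in $\pi_1H/\langle\!\langle a,b\rangle\!\rangle$ has corank at most 1.*

*In particular, if a Heegaard diagram of $M$ contains $a$ and $b$, then $M$ and all its regular covers of degree at most $D$ have cut number at most 1.*

For a Heegaard splitting $M=H_1\cup_\Sigma H_2$ and $f\in\mathrm{Mod}$, let $M(f)$ be obtained by regluing $H_2$ using $f$.

**Theorem B.** *Let $M=H_1\cup_\Sigma H_2$ be any Heegaard splitting of genus $g\ge2$. Let $\mu$ be a probability measure on $\mathrm{Mod}$ whose support generates a semigroup containing an infinite normal subgroup of $\mathrm{Mod}$. Let $w_n$ be the $n$th position of the $\mu$-random walk.*

*There is $\kappa>0$ such that, for all large $n$, the following holds with probability at least $1-e^{-\kappa n}$: the manifold $M(w_n)$ is hyperbolic, and it and all its regular covers of degree at most $D$ have cut number at most 1.*

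*Moreover, the mapping torus of $w_n$ has cut number 1 with probability tending to 1.*

No moment condition is needed. The walk may be confined to the Torelli group, to a term of the Johnson filtration, or to any smaller infinite normal subgroup.

**Theorem C.** *For every closed 3-manifold $M$ and every $k\ge1$, there are infinitely many closed hyperbolic 3-manifolds $M'$ such that:*

1. *$H^*(M';\mathbb Z)\cong H^*(M;\mathbb Z)$ as rings;*
2. *$\pi_1M'$ and $\pi_1M$ have the same maximal metabelian quotient, the same maximal $k$-step nilpotent quotient, and the same finite quotients of order at most $k$;*
3. *$M'$ and all its covers of degree at most $k$ have cut number at most 1.*

Every integral alternating 3-form is a cup product form [Sul]. So Theorem C strengthens Sikora's theorem in its own terms: for $n\geq 1$, *every* form is realized with cut number *one*. For $M=\#^n(S^1\times S^2)$, it gives groups of corank 1 that none of the quotients in (2) distinguishes from a free group of rank $n$.

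**Theorem D.**

1. *For every $n\ge1$ there is a homology handlebody of genus $n$ with cut number 1. Thus both questions of [HT] have negative answers.*
2. *Every closed 3-manifold is integrally homology cobordant to one with cut number at most 1.*
3. *Every infinite normal subgroup of $\mathrm{Mod}$ contains a pseudo-Anosov element all of whose nonzero powers have mapping tori of cut number 1. In particular, there are hyperbolic $\Sigma$-bundles with $b_1=2g+1$ and $c=1$.*

The proof of Theorem A has three parts. Hilbert's basis theorem and the dynamics of $\mathrm{Mod}$ show that the homomorphisms to free groups that kill a pair of curves in a suitable small open set have a characteristic common kernel. A double limit argument shows that this kernel is nontrivial. Finally, no non-abelian homomorphism of the relevant kind kills a nontrivial characteristic subgroup. The proof does not describe $\Omega$ explicitly.

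## 2. Preliminaries

Let $F$ be the free group of rank 2, embedded in $SL_2(\mathbb C)$. A homomorphism is *non-abelian* if its image is. Thus $c(G)\ge2$ exactly when there is a non-abelian homomorphism $G\to F$.

**Baumslag's lemma [Ba].** *Let $y_1,\dots,y_s$ be nontrivial elements of a free group, $s\geq1$, such that $y_j$ and $y_{j+1}$ do not commute for $1\le j<s$. For each fixed $w$, we have $y_1^m\cdots y_s^m\,w\ne1$ for all large $m$.*

We use the standard theory of pseudo-Anosov maps. Such a map $\psi$ acts on $\mathcal{PML}$ with north–south dynamics. Its attracting and repelling points $\psi^\pm$ are minimal, filling and uniquely ergodic. The pairs $(\psi^+,\psi^-)$ are dense in $\mathcal{PML}^2$. If two pseudo-Anosov maps $\alpha,\beta$ have disjoint fixed sets, then for large $m$ the group $\langle\alpha^m,\beta^m\rangle$ is free of rank 2 and $\alpha^m\beta^m$ is pseudo-Anosov. Every infinite normal subgroup of $\mathrm{Mod}$ contains a pseudo-Anosov element [Iv].

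The following consequence is well known.

**Lemma 1.** *Let $\Gamma$ be an infinite normal subgroup of $\mathrm{Mod}$. The pairs $(\psi^+,\psi^-)$ with $\psi\in\Gamma$ pseudo-Anosov are dense in $\mathcal{PML}^2$. The intersection of two infinite normal subgroups is infinite.*

*Proof.* Let $U,V$ be disjoint nonempty open sets. Conjugating a pseudo-Anosov element of $\Gamma$ by high powers of suitable pseudo-Anosov maps gives $\alpha\in\Gamma$ with both fixed points in $U$, and $\beta\in\Gamma$ with both fixed points in $V$. For large $m$, the pseudo-Anosov map $\psi=\alpha^m\beta^m$ satisfies $\psi U\subset U$ and $\psi^{-1}V\subset V$. Hence $(\psi^+,\psi^-)\in\overline U\times\overline V$.

If instead we choose $\alpha$ in one normal subgroup and $\beta$ in another, then $[\alpha^m,\beta^m]$ has infinite order and lies in both. ∎

For a handlebody $H$ with $\partial H=\Sigma$, put $K_H=\ker(\pi\to\pi_1H)$.

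**Definition.** Let $\mathcal N$ be the family of normal subgroups of $\pi$ of the form
$$N=\bigcap_{h\in\pi}h(\ker\varphi)h^{-1},$$
where $P\lhd\pi$ has index at most $D$, the homomorphism $\varphi:P\to F$ is non-abelian, and $K_H\subset\ker\varphi$ for some handlebody $H$.

By the Dehn–Nielsen–Baer theorem, $\mathrm{Out}(\pi)$ is the extended mapping class group. So $\mathcal N$ is invariant under $\mathrm{Out}(\pi)$.

**Lemma 2.**

1. *The kernel of every non-abelian homomorphism $\pi\to F$ belongs to $\mathcal N$. In particular, each $K_H$ does.*
2. *If a quotient $G$ of $\pi_1H$ has a normal subgroup of index at most $D$ and corank at least 2, then $\ker(\pi\to G)$ is contained in a member of $\mathcal N$.*
3. *Intersections of subfamilies of $\mathcal N$ satisfy the ascending chain condition.*

*Proof.* (1) Represent the homomorphism by a map from $\Sigma$ to a wedge of two circles, transverse to the midpoints of the edges. Extend the isotopy classes of essential components of the preimage of these midpoints to a pants decomposition. Each pants curve can be isotoped off the preimage, so it lies in the kernel. Hence the kernel contains $K_H$, where $H$ is the handlebody in which the pants curves bound discs. The last assertion holds because $\pi_1H$ embeds in $F$.

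(2) Pull the subgroup, and its non-abelian homomorphism to $F$, back to $\pi$.

(3) The group $N$ in the definition is the kernel of the representation of $\pi$ induced from $\varphi:P\to SL_2(\mathbb C)$. After adding trivial summands, it is the kernel of a point of the affine variety $\mathcal R=\mathrm{Hom}(\pi,GL_{2D}(\mathbb C))$. An intersection $K$ of such kernels is the common kernel of the algebraic set $\{\rho\in\mathcal R:\rho(K)=1\}$. A strictly ascending chain of such subgroups therefore gives a strictly descending chain of algebraic sets, which must be finite. ∎

## 3. Characteristic subgroups

**Proposition 3.** *No member of $\mathcal N$ contains a nontrivial characteristic subgroup of $\pi$.*

We first treat free groups. In Lemmas 4 and 5, $G$ is free of rank $n\ge2$, the subgroup $P\lhd G$ has finite index $e$, and $\varphi:P\to F$ is non-abelian. For $h\in G$ and $y\in P$, put
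$$\varphi_h(y)=\varphi(hyh^{-1}).$$
Replacing $h$ by $ph$, with $p\in P$, conjugates $\varphi_h$ by $\varphi(p)$.

Call $y\in G$ *good* if $\varphi_h(y^e)\ne1$ for all $h\in G$. Call a subgroup $A\le G$ *rich* if $\varphi_h(A\cap P)$ is non-abelian for all $h\in G$. Since $F$ is torsion-free, $y$ is good if and only if $y^e$ is good.

**Lemma 4.** *Suppose $G=A*\langle t\rangle$ with $A$ rich. Let $W\subset P$ be a finite set of elements of the form*
$$w=g_0t^{\epsilon_1}g_1\cdots t^{\epsilon_s}g_s\qquad(s\ge1,\ \epsilon_j=\pm1,\ g_j\in A),$$
*where $g_j$ is good whenever $\epsilon_j=-\epsilon_{j+1}$. Then some automorphism of $G$ fixing $A$ pointwise takes every element of $W$ to a good element.*

*Proof.* For $u,v\in A\cap P$, let $\beta_m$ fix $A$ and send $t$ to $u^mtv^m$. Then
$$\beta_m(w)=k_0z_1^mk_1\cdots z_{2s}^mk_{2s},$$
where $(k_0,k_1,k_2,\dots)=(g_0,t^{\epsilon_1},g_1,\dots)$ and $z_j\in\{u^{\pm1},v^{\pm1}\}$. If $z_j$ and $z_{j+1}$ involve the same letter, then $k_j$ is a good element of $A$. With $p_j=k_0\cdots k_{j-1}$, we have
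$$\varphi_h(\beta_m(w))=\Big(\prod_{j=1}^{2s}\varphi_{hp_j}(z_j)^m\Big)\varphi_h(w).$$
By Baumslag's lemma, it suffices to choose $u,v$ such that
$$[\varphi_h(z_j),\varphi_{hk_j}(z_{j+1})]\ne1\tag{$*$}$$
for all $w\in W$, $j<2s$ and $h\in G$. Only the coset $Ph$ matters, so these are finitely many conditions.

Map $A\cap P$ to $SL_2(\mathbb C)^e$ by the maps $\varphi_h$, with $h$ running over coset representatives. Let $\mathbf A$ be the identity component of the Zariski closure of the image, and let $A_0$ be its preimage. Then $A_0$ has finite index in $A$, so every $\varphi_h(A_0)$ is non-abelian. The image of $A_0\times A_0$ is dense in the irreducible variety $\mathbf A\times\mathbf A$, and each condition $(*)$ is Zariski open. It therefore suffices to satisfy each condition separately with $u,v\in A_0$.

Write $k=k_j$, $\sigma=\varphi_h$ and $\sigma'=\varphi_{hk}$. If the two letters are different, choose the first to have nontrivial $\sigma$-image. The centralizer of that image is cyclic, so it does not contain $\sigma'(A_0)$. We can then choose the second letter to satisfy $(*)$.

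If the letters are the same, then $k\in A$ is good. Suppose that $\sigma(y)$ and $\sigma'(y)$ commute for every $y\in A_0$. By irreducibility, there are $u_1,u_2\in A_0$ whose images commute under neither $\sigma$ nor $\sigma'$. The elements $\sigma(u_i)$ and $\sigma'(u_i)$ have a common axis $\ell_i$ in the Cayley tree of $F$, and $\ell_1\ne\ell_2$.

Applying the supposition to $yu_iy^{-1}$ gives $\sigma(y)\ell_i=\sigma'(y)\ell_i$ for $i=1,2$. An element of $F$ preserving two distinct lines is trivial. Hence
$$\sigma(y)=\sigma'(y)=\sigma(kyk^{-1})\qquad(y\in A_0).$$
Let $A_1$ be the normal core of $A_0$ in $A$. Iterating this identity shows that $\sigma(k^e)$ centralizes the non-abelian group $\sigma(A_1)$. So $\sigma(k^e)=1$, contradicting the goodness of $k$. ∎

**Lemma 5.** *If $e=1$ or $e\le2^{n-4}$, then $\ker\varphi$ contains no nontrivial characteristic subgroup of $G$.*

*Proof.* Given a basis $x_1,\dots,x_n$, put $G_j=\langle x_1,\dots,x_j\rangle$ and consider the following statement.

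$(S_j)$ *For every finite $W\subset G_j\setminus\{1\}$, some automorphism of $G$ fixing $x_{j+1},\dots,x_n$ takes all elements of $W$ to good elements.*

The statement $(S_0)$ is vacuous, and $(S_n)$ implies the lemma.

*Induction step.* We show that $(S_{j-1})$ implies $(S_j)$, provided that $j\ge3$ or $\langle x_3,\dots,x_n\rangle$ is rich.

Replace the elements of $W$ by their $e$th powers, so that all their automorphic images lie in $P$. Write the elements of $W\setminus G_{j-1}$ as reduced words in $x_j^{\pm1}$ with coefficients in $G_{j-1}$. Apply $(S_{j-1})$ to the set consisting of the nontrivial coefficients, the elements of $W\cap G_{j-1}$ and, if $j\ge3$, the commutator $[x_1^e,x_2^e]$. Let $\alpha$ be the resulting automorphism.

The subgroup $A=\alpha\langle x_i:i\ne j\rangle$ is rich. For $j\ge3$, this holds because $\alpha([x_1^e,x_2^e])$ is good. For $j\le2$, it holds because $A$ contains $x_3,\dots,x_n$. Apply Lemma 4 to $G=A*\langle x_j\rangle$ and the set $\alpha(W\setminus G_{j-1})$, obtaining $\beta$. Then $\beta\alpha$ proves $(S_j)$.

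*The case $e=1$.* Order a basis so that $\varphi(x_1)$ and $\varphi(x_2)$ do not commute. They then freely generate a free group, so $(S_2)$ holds with the identity automorphism. The induction step gives $(S_n)$.

*The case $e\le2^{n-4}$.* Choose a minimal subset of a basis that generates $G/P$. It has at most $\log_2e\le n-4$ elements. Let $B$ be the subgroup of $G$ it generates. Multiplying the other basis elements by elements of $B$, we may assume that they lie in $P$. Then $P$ is generated by $B\cap P$ and the $B$-conjugates of these other basis elements.

Two of these generators have non-commuting images under $\varphi$. They lie in a subgroup $A$ generated by $B$ and at most two more basis elements. Since $A$ surjects onto $G/P$, each $\varphi_h(A\cap P)$ is conjugate to $\varphi(A\cap P)$. So $A$ is rich. After renumbering, $A\subset\langle x_3,\dots,x_n\rangle$, and the induction runs from $(S_0)$ to $(S_n)$. ∎

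*Proof of Proposition 3.* Let $K\subset N\in\mathcal N$ be characteristic in $\pi$, and let $P,\varphi,H$ define $N$. The map $\varphi$ descends to $P/K_H\lhd\pi_1H$. Every outer automorphism of $\pi_1H$ is induced by a homeomorphism of $H$ [Mc], so the image of $K$ in $\pi_1H$ is characteristic. By Lemma 5 it is trivial. Thus $K\subset K_H$. Since $K$ is characteristic, this holds for every handlebody bounded by $\Sigma$.

It remains to see that $\bigcap_HK_H=1$. This is a known consequence of Baumslag's lemma (see [Hai]), and we include a proof. View $\Sigma$ as the double of a planar surface $S$. The folding map $q:\pi\to\pi_1S$ has kernel $K_{S\times I}$. Let $\tau$ be the product of the Dehn twists about the components of $\partial S$, and let $1\ne\gamma\in\pi$.

If $\gamma$ can be homotoped off $\partial S$, then $q(\gamma)\ne1$. Otherwise $q\tau^m(\gamma)$ is represented, up to conjugacy, by a loop $\delta_1c_1^m\cdots\delta_sc_s^m$. Here the $\delta_j$ are essential paths in $S$ with endpoints on $\partial S$, and the $c_j$ are boundary loops. Since $\delta_{j+1}$ is essential, $c_j$ does not commute with $\delta_{j+1}c_{j+1}\delta_{j+1}^{-1}$. Baumslag's lemma gives $q\tau^m(\gamma)\ne1$ for large $m$. ∎

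## 4. A double limit lemma

A sequence of homomorphisms is *stably injective* if each nontrivial element is killed by only finitely many of them. The next proposition is an analogue of Thurston's double limit theorem. Its proof follows the strategy of Otal [Ot].

**Proposition 6.** *Let $\psi$ be a pseudo-Anosov map of a closed hyperbolic surface $S$. Let $a_i\to\psi^+$ and $b_i\to\psi^-$ be curves converging in $\mathcal{PML}(S)$. If $\varphi_i:\pi_1S\to F$ kills $a_i$ and $b_i$ for each $i$, then $(\varphi_i)$ is not stably injective.*

We use two standard theorems.

* **Bestvina–Paulin** ([Be], [Pa]; see [Se, §1]). Let $\varphi_i:\pi_1S\to F$ be stably injective and pairwise non-conjugate. After passing to a subsequence, there are numbers $\varepsilon_i>0$ and a nontrivial minimal action of $\pi_1S$ on an $\mathbb R$-tree $T$, with abelian arc stabilizers, having the following property. For each $x\in T$ there are points $x_i$ in the Cayley tree of $F$ such that
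$$\varepsilon_i\,d(x_i,\varphi_i(\gamma)x_i)\longrightarrow d_T(x,\gamma x)\qquad(\gamma\in\pi_1S).\tag{1}$$
* **Skora** [Sk]. A nontrivial minimal action of $\pi_1S$ on an $\mathbb R$-tree with cyclic or trivial arc stabilizers is dual to a nonzero measured geodesic lamination on $S$.

*Proof of Proposition 6.* Suppose that the sequence is stably injective. No $\varphi_i$ is injective, so each conjugacy class of homomorphisms occurs only finitely often. Abelian subgroups of $\pi_1S$ are cyclic. Thus both theorems apply to a subsequence, and they give a measured lamination $\nu$.

Lift $\nu$ to $\mathbb H^2$. Write $\nu[y,z]$ for the measure of the set of leaves meeting the geodesic segment $[y,z]$. This function satisfies the triangle inequality. Fix $o\in\mathbb H^2$ off the lamination, and let $x\in T$ be the corresponding point. Then $d_T(x,\gamma x)=\nu[o,\gamma o]$. Let $R=\operatorname{diam}S$, and let $B>0$ bound the measure of the set of leaves meeting any closed ball of radius $R$.

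At least one of $\psi^\pm$ has positive intersection number with $\nu$. By symmetry, assume that $\psi^+$ does. Realize the curves $a_i$ as geodesics.

**Claim.** *There is $L>0$ such that, for all large $i$, every segment $[y,z]$ of length $L$ in a lift of $a_i$ has $\nu[y,z]\ge20B$.*

If not, there are indices $i_m\to\infty$ and segments of length $m$ in lifts of $a_{i_m}$ with measure less than $20B$. Translate their midpoints into a compact set. After passing to a subsequence, the segments converge to a complete geodesic $\ell$, and the curves $a_{i_m}$ converge in the Hausdorff topology to a geodesic lamination $\Lambda$. A leaf of $\nu$ crossing $\ell$ transversely meets all but finitely many of the segments. By Fatou's lemma, such leaves have total measure at most $20B$.

On the other hand, $\Lambda$ contains the support of $\psi^+$, whose complementary regions are ideal polygons. So $\ell$ projects to a leaf of $\psi^+$ or to a diagonal of one of these polygons. In either case, the projection is asymptotic to a half-leaf of $\psi^+$, and this half-leaf is dense in $\psi^+$.

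Some compact leaf segment $s$ of $\psi^+$ is crossed transversely, in its interior, by a set of leaves of $\nu$ of positive measure. The line $\ell$ contains infinitely many disjoint segments whose projections converge to $s$. Hence the leaves crossing $\ell$ have infinite measure. This contradiction proves the Claim.

Now fix a large $i$. Take consecutive points $y_j$, $j\in\mathbb Z$, at spacing $L$ along a lift of $a_i$. Choose $\gamma_j\in\pi_1S$ with $d(y_j,\gamma_jo)\le R$. Then
$$\big|d_T(\gamma_jx,\gamma_kx)-\nu[y_j,y_k]\big|\le2B.$$
A leaf meeting both $[y_{j-1},y_j]$ and $[y_j,y_{j+1}]$ passes through $y_j$, so
$$\nu[y_{j-1},y_j]+\nu[y_j,y_{j+1}]\le\nu[y_{j-1},y_{j+1}]+B.$$
Consecutive points of the chain $(\gamma_jx)$ are therefore at distance at least $18B$. The Gromov product of $\gamma_{j-1}x$ and $\gamma_{j+1}x$ at $\gamma_jx$ is at most $7B/2$.

For $|j-k|\le2$, the elements $\gamma_j^{-1}\gamma_k$ move $o$ by at most $2L+2R$. They thus lie in a finite set independent of $i$. By (1), if $i$ is large enough, the chain $z_j=\varphi_i(\gamma_j)x_i$ has steps at least $17B$ and Gromov products at most $4B$ in the metric $\varepsilon_id$. In a tree, this implies
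$$\varepsilon_i\,d(z_0,z_j)\ge9B|j|.$$

However, the $\gamma_j$ lie in finitely many cosets $\langle\alpha\rangle\gamma$, where $\alpha$ generates the stabilizer of the chosen lift of $a_i$. Since $\varphi_i(\alpha)=1$, the points $z_j$ form a finite set. This is a contradiction. ∎

## 5. Proof of Theorem A

A *box* is a product $Q=U\times V$ of nonempty open subsets of $\mathcal{PML}$. Let $\mathcal N(Q)$ be the set of $N\in\mathcal N$ that contain both curves of some pair $(a,b)\in Q$. Put
$$K(Q)=\bigcap_{N\in\mathcal N(Q)}N,$$
with $K(Q)=\pi$ if $\mathcal N(Q)$ is empty. Shrinking $Q$ enlarges $K(Q)$, and $K(hQ)=hK(Q)$ for $h\in\mathrm{Out}(\pi)$.

Define $\Omega$ to be the union of all boxes $Q$ with $\mathcal N(Q)=\emptyset$. It is open, $\mathrm{Mod}$-invariant, and symmetric in the two factors. By construction,
$$\text{no member of $\mathcal N$ contains both curves of a pair $(a,b)\in\Omega$.}\tag{2}$$
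Assertions 1 and 2 of the theorem follow from Lemma 2. We must show that $\Omega$ is dense and has full measure.

Call a box $Q$ *stable* if $K(Q')=K(Q)$ for every box $Q'\subset Q$. By Lemma 2(3), every box contains a stable box. So for density it suffices to prove that $\mathcal N(Q)=\emptyset$ for every stable box $Q=U\times V$. Put $K=K(Q)$, and choose a pseudo-Anosov map $\psi$ with $(\psi^+,\psi^-)\in Q$.

**Step 1: $K$ is characteristic.** Translates of stable boxes are stable. Hence, for $h\in\mathrm{Out}(\pi)$,
$$hQ\cap Q\ne\emptyset\quad\Longrightarrow\quad hK=K(hQ\cap Q)=K.$$
In particular, $\psi K=K$.

Suppose that $h\psi^+\ne\psi^-$, and put $h_m=\psi^mh\psi^m$. North–south dynamics gives
$$h_m\psi^+=\psi^mh\psi^+\to\psi^+,\qquad h_m^{-1}\psi^-=\psi^{-m}h^{-1}\psi^-\to\psi^-.$$
For large $m$, the set $h_mU$ therefore meets $U$, and $h_mV$ meets $V$. So $h_mK=K$, and hence $hK=K$.

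If $h\psi^+=\psi^-$, choose $k\in\mathrm{Mod}$ with $k\psi^+\notin\{\psi^+,\psi^-\}$. The previous case applies to both $k$ and $hk$, so again $hK=K$.

**Step 2: $K\ne1$.** Let $P_0$ be the intersection of all subgroups of index at most $D$ in $\pi$. It is characteristic and has finite index. Let $S\to\Sigma$ be the corresponding cover, and enumerate $P_0\setminus\{1\}$ as $\gamma_1,\gamma_2,\dots$.

Any two nontrivial normal subgroups of $P_0$ intersect nontrivially. Otherwise they would commute, whereas centralizers of nontrivial elements are cyclic and nontrivial normal subgroups are not. So there is $z_i\ne1$ that lies in the normal closure in $P_0$ of each of $\gamma_1,\dots,\gamma_i$.

Suppose that $K=1$. Choose boxes $Q_i\subset Q$ shrinking to $(\psi^+,\psi^-)$. By stability, $K(Q_i)=1$. Hence there is $N_i\in\mathcal N(Q_i)$ with $z_i\notin N_i$. Let $(a_i,b_i)\in Q_i$ be a pair of curves in $N_i$.

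Precompose the homomorphism defining $N_i$ with a suitable conjugation by an element of $\pi$, and restrict it to $P_0$. This gives $\varphi_i:P_0\to F$ that kills $N_i\cap P_0$ but not $z_i$. It kills none of $\gamma_1,\dots,\gamma_i$, so $(\varphi_i)$ is stably injective.

Lift $\psi$ to a pseudo-Anosov map $\tilde\psi$ of $S$. Let $\tilde a_i$ and $\tilde b_i$ be components of the preimages of $a_i$ and $b_i$. They are killed by $\varphi_i$. The full preimage of $a_i$ converges projectively to $\tilde\psi^+$, so every accumulation point of $(\tilde a_i)$ has zero intersection number with $\tilde\psi^+$. As $\tilde\psi^+$ is filling and uniquely ergodic, $\tilde a_i\to\tilde\psi^+$. Likewise $\tilde b_i\to\tilde\psi^-$. This contradicts Proposition 6.

**Step 3.** Every member of $\mathcal N(Q)$ contains the nontrivial characteristic subgroup $K$. By Proposition 3, $\mathcal N(Q)$ is empty. Hence $\Omega$ is dense.

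Finally, $\mathrm{Mod}$ acts ergodically on $\mathcal{PML}^2$ for the Lebesgue measure class [Ma]. The nonempty open invariant set $\Omega$ therefore has full measure. ∎

## 6. Proof of Theorem B

Maher and Schleimer [MS] coned off the disc sets of compression bodies in the curve graph, and showed that the result has infinite diameter. Theorem A lets us cone off a larger family.

The curve graph $\mathcal C$ is $\delta$-hyperbolic, and pseudo-Anosov maps act on it loxodromically [MM]. By Klarreich's theorem [Kl] and unique ergodicity, a sequence of curves converging in $\mathcal C\cup\partial\mathcal C$ to the attracting point of a pseudo-Anosov map $\psi$ converges to $\psi^+$ in $\mathcal{PML}$.

For $N\in\mathcal N$, let $\mathcal C_N$ be the nonempty set of curves in $N$. Let $Y_N$ be the set of vertices on geodesics with both endpoints in $\mathcal C_N$. Thinness of quadrilaterals shows that the sets $Y_N$ are uniformly quasiconvex.

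Form a graph $X$ from $\mathcal C$ by joining any two vertices that lie in a common $Y_N$. The group $\mathrm{Mod}$ acts on $X$. Coning off uniformly quasiconvex sets preserves hyperbolicity [KR, Corollary 2.4], so $X$ is hyperbolic.

**Lemma 7.** *Every pseudo-Anosov map $\psi$ with $(\psi^+,\psi^-)\in\Omega$ is loxodromic on $X$. Every infinite normal subgroup of $\mathrm{Mod}$ contains two such maps with disjoint fixed sets in $\partial X$.*

*Proof.* Fix a curve $o$. For a curve $x$, let $p(x)$ be the least integer $k$ minimizing $d_{\mathcal C}(x,\psi^ko)$. Then $p(o)=0$ and $p(\psi x)=p(x)+1$. Since $p$ is a nearest-point projection to a quasigeodesic in a hyperbolic graph, it has the following standard properties.

* The difference $|p(x)-p(y)|$ is uniformly bounded for $x,y$ adjacent in $\mathcal C$.
* On a geodesic from $x$ to $y$, the values of $p$ stay uniformly close to the interval between $p(x)$ and $p(y)$.
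* If $p(x_i)\to\pm\infty$, then $x_i$ converges to the corresponding fixed point of $\psi$ in $\partial\mathcal C$.

We claim that the sets $p(\mathcal C_N)$ have uniformly bounded diameter. Otherwise, after translating by powers of $\psi$, we find $N_i\in\mathcal N$ and $a_i,b_i\in\mathcal C_{N_i}$ with $p(a_i)\to+\infty$ and $p(b_i)\to-\infty$. Then $(a_i,b_i)\to(\psi^+,\psi^-)\in\Omega$, contradicting (2).

It follows that the sets $p(Y_N)$ have uniformly bounded diameter, so $p$ is Lipschitz on $X$. Since $p(\psi^ko)=k$, the map $\psi$ is loxodromic on $X$.

By Lemma 1, an infinite normal subgroup contains two such maps $\psi,\theta$ with disjoint fixed sets in $\mathcal{PML}$. By the third property above, the function $p$ associated with $\psi$ is bounded on $\langle\theta\rangle o$. Hence $d_X(\psi^ko,\langle\theta\rangle o)\to\infty$ as $|k|\to\infty$. So the fixed sets in $\partial X$ are disjoint. ∎

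**Lemma 8.** *Let $f\in\mathrm{Mod}$, and let $a,b$ be meridians of $H_1,H_2$ respectively.*

1. *The Hempel distance of the splitting of $M(f)$ is at least $d_X(a,fb)-2$.*
2. *If $d_X(a,fb)\ge5$, then $M(f)$ is hyperbolic, and all its regular covers of degree at most $D$ have cut number at most 1.*
3. *If $f$ is loxodromic on $X$, then its mapping torus has cut number 1.*

*Proof.* (1) The Hempel distance is the distance in $\mathcal C$ between the two disc sets. Each has diameter at most 1 in $X$, by Lemma 2(1).

(2) A splitting of distance at least 3 gives a hyperbolic manifold, by [He] and geometrization. If one of the covers had cut number at least 2, Lemma 2(2) would give $N\in\mathcal N$ containing $a$ and $fb$. Then $d_X(a,fb)\le1$.

(3) We begin as in [LR]. Suppose that $\pi\rtimes_f\mathbb Z$ has a non-abelian homomorphism to $F$. The image of $\pi$ contains the commutator subgroup of the full image, so the restriction to $\pi$ is non-abelian. Its kernel $N$ belongs to $\mathcal N$ and is $f$-invariant. Thus $f$ preserves the nonempty bounded set $\mathcal C_N\subset X$, and is not loxodromic. ∎

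*Proof of Theorem B.* By Lemma 7, the semigroup generated by the support of $\mu$ contains two loxodromic isometries of $X$ with disjoint fixed sets. For any such discrete measure, Gouëzel [Go, Theorem 1.1] gives $\kappa>0$ with
$$\mathbb P\big(d_X(b,w_nb)\le\kappa n\big)\le e^{-\kappa n}.$$
The first assertion follows from Lemma 8(2), once $\kappa n\ge d_X(a,b)+5$.

Under the same hypothesis, $w_n$ is loxodromic on the countable graph $X$ with probability tending to 1 [MT, Theorem 1.4]. Lemma 8(3) gives the second assertion. ∎

## 7. Proofs of Theorems C and D

*Proof of Theorem C.* Choose a Heegaard splitting of $M$ whose genus satisfies $2^{g-4}\ge k!$. Consider three characteristic subgroups of $\pi$:

* the second derived subgroup $W_1=\pi''$;
* the lower central series term $W_2=\gamma_{k+1}\pi$;
* the intersection $W_3$ of all normal subgroups of index at most $k$.

Each kernel $\Gamma_j$ of $\mathrm{Mod}\to\mathrm{Out}(\pi/W_j)$ is infinite. The group $\Gamma_3$ has finite index. The group $\Gamma_2$ contains the $k$th lower central subgroup of the Torelli group, which is infinite because the Torelli group contains a non-abelian free group.

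For $\Gamma_1$ we use Suzuki's theorem ([Suz]; see also [CF]): a genus 2 surface with one boundary component has a nontrivial mapping class acting trivially on the metabelianization of its fundamental group. The mapping class group of that surface is torsion-free and embeds in $\mathrm{Mod}$, so $\Gamma_1$ is infinite.

Let $\Gamma_0$ be the subgroup generated by Dehn twists about separating curves. By Lemma 1, $\Gamma=\Gamma_0\cap\Gamma_1\cap\Gamma_2\cap\Gamma_3$ is an infinite normal subgroup. Choose $\psi\in\Gamma$ loxodromic on $X$, and put $M'=M(\psi^m)$ with $m$ large.

By Lemma 8, $M'$ is hyperbolic, and its regular covers of degree at most $k!$ have cut number at most 1. Every cover of degree at most $k$ is covered by one of these. A non-abelian homomorphism to $F$ remains non-abelian on finite-index subgroups, so assertion 3 follows.

The Hempel distances tend to infinity with $m$. A genus $g$ splitting of distance greater than $2g$ is the only genus $g$ splitting of its manifold, up to isotopy [ST]. So we obtain infinitely many manifolds.

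We have $\pi_1M(f)=\pi/(K_{H_1}\cdot fK_{H_2})$. For $f\in\Gamma$, the normal subgroups $fK_{H_2}$ and $K_{H_2}$ have the same image in each $\pi/W_j$. This proves assertion 2.

For assertion 1, it suffices to show that composing the gluing map with one separating twist preserves the cohomology ring. This operation is a $\pm1$ surgery on a null-homologous knot, and the dual knot is also null-homologous. Let $Z$ be the trace of the surgery. For either boundary component $M_0$, the exact sequence of $(Z,M_0)$ shows that $H^*(Z)\to H^*(M_0)$ is onto, with kernel the image of $H^2(Z,M_0)$.

Since the knot in the other boundary component is null-homologous, Lefschetz duality shows that $H^2(Z,\partial Z)\to H^2(Z,M_0)$ is onto. So the kernel is the image of $H^2(Z,\partial Z)$, whichever component we take. The two cohomology rings are therefore the same quotient of $H^*(Z)$. ∎

*Proof of Theorem D.* Part 3 follows from Lemmas 7 and 8(3). For its last sentence, use the Torelli group and Thurston's hyperbolization theorem.

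For the other parts, let $a,b$ be curves on $\Sigma$ meeting once. By Lemma 1, the Torelli group contains a pseudo-Anosov map $\psi$ with $(\psi^-,\psi^+)\in\Omega$. For large $m$, we have $(\psi^{-m}a,\psi^mb)\in\Omega$. The curve $b'=\psi^{2m}b$ therefore satisfies
$$(a,b')\in\Omega,\qquad [a]\cdot[b']=\pm1.\tag{3}$$

*Part 1.* Take a handlebody of genus $n+1$ with non-separating meridian $a$, and attach a 2-handle along a curve $b'$ satisfying (3). The class of $b'$ is primitive in the first homology of the handlebody, so the result is a homology handlebody of genus $n$. Its fundamental group is a quotient of $\pi/\langle\!\langle a,b'\rangle\!\rangle$. By Theorem A, its cut number is 1.

*Part 2.* Write $M=H_1\cup_SH_2$ with $S$ of positive genus. Attach a 1-handle to the top of $S\times I$. Let $\Sigma$ be the new top surface and $a$ the belt circle. Attach a 2-handle along a curve $b'$ satisfying (3). This gives a cobordism $C$ from $S$ to a connected surface $S'$, with
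$$H_*(C,S)=H_*(C,S')=0,\qquad\pi_1C=\pi/\langle\!\langle a,b'\rangle\!\rangle.$$

Let $E$ be the double of $C$ along $S'$. By Theorem A, any homomorphism $\pi_1E\to F$ has abelian image on each copy of $\pi_1C$. Since $H_1(S')\to H_1(C)$ is onto, both images equal the image of $\pi_1S'$. So the whole image is abelian. The fundamental group of $M'=H_1\cup E\cup H_2$ is a quotient of $\pi_1E$, and hence $c(M')\le1$.

Glue $C\times[0,1]$ to $M\times[0,1]$ by identifying $S\times[0,1]$ with a bicollar of $S$ in $M\times\{1\}$. The result is a cobordism $Z$ from $M$ to $M'$ with $H_*(Z,M)=H_*(C,S)=0$. By duality $H_*(Z,M')=0$, so $Z$ is a homology cobordism. ∎
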